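\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pet}{\mathrm{pet}}
\newcommand{\height}{\mathrm{ht}}
\newcommand{\trans}{\mathrm{c}}
\newcommand{\core}{\mathrm{core}}
\DeclareMathOperator{\sgn}{sgn}

\title[Signed Multiplicities for Petrie Symmetric Functions]
{A Short Proof of the Signed Multiplicity Theorem\\
for Petrie Symmetric Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{05E05, 05A17}
\keywords{Petrie symmetric functions, Schur expansion, power sums, cores}

\begin{abstract}
The Petrie symmetric function $G(k,m)$ is the sum of the monomials of degree
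$m$ whose exponents are all less than $k$. Cheng, Chou, Eu, Fu and Yao proved
that $G(k,m)\cdot p_n$ has a Schur coefficient outside $\{-1,0,1\}$ exactly
when $k\ge3$, $k\mid n$ and $m\ge n$. We give a short proof. Up to sign, each
coefficient is a signed count of permutations obtained from one word by
replacing a single letter, and the theorem follows by asking whether that word
has a repeated letter. The argument also determines how large the coefficients
can be, and it recovers the same authors' description of the Schur expansion of
$G(k,m)$ by $k$-cores.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries and background}
For a partition $\lambda$, we denote its size by $|\lambda|$, its number of
parts by $\ell(\lambda)$ and its conjugate by $\lambda^{\trans}$. Zeros are
appended to a partition when needed. A \emph{rim hook} is a connected skew
shape $\lambda/\mu$ containing no $2\times2$ square, and its \emph{height}
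$\height(\lambda/\mu)$ is its number of rows minus one. Deleting rim hooks of
size $k$ from $\lambda$ for as long as possible leaves the \emph{$k$-core}
$\core_k(\lambda)$. We write $s_\lambda$ for the Schur functions, $p_n$ for the
power sums, and $\chi(P)\in\{0,1\}$ for the truth value of a statement $P$.

Throughout, $k\ge1$, $m\ge0$ and $n\ge1$ are integers. The \emph{Petrie
symmetric function} $G(k,m)$ is the component of degree $m$ of
\[
G(k):=\prod_{i\ge1}\big(1+x_i+\cdots+x_i^{k-1}\big)
     =\prod_{i\ge1}\frac{1-x_i^k}{1-x_i}.
\]
These functions go back to Doty--Walker \cite{DW}. Their Schur expansion was
determined by Grinberg \cite{Grinberg} and by Fu--Mei \cite{FM} in terms of the
\emph{$k$-Petrie numbers}
\begin{equation}\label{eqn:pet}
\pet_k(\lambda):=\det\big[\chi(0\le\lambda_i-i+j<k)\big]_{i,j=1}^{\ell(\lambda)}.
\end{equation}

\begin{thm}[Grinberg, Fu--Mei]\label{thm:expansion}
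We have $G(k,m)=\sum_{\lambda\,\vdash\,m}\pet_k(\lambda)s_\lambda$.
\end{thm}

The determinants \eqref{eqn:pet} lie in $\{-1,0,1\}$ by a theorem of
Gordon--Wilkinson \cite{GW}, and one says that $G(k,m)$ is \emph{signed
multiplicity free}. Alexandersson conjectured the same for $G(k,m)\cdot p_2$
\cite[Conjecture~5.1]{Grinberg}. Cheng, Chou, Eu, Fu and Yao \cite{CCEFY}
interpreted $\pet_k(\lambda)$ by rim hooks and decided for every $n$ whether
$G(k,m)\cdot p_n$ is signed multiplicity free. Extensions of their rim hook
rule have since been studied by Jin--Jing--Liu \cite{JJL} and
Wu--Eu--Ku--Shih \cite{WEKS} for skew shapes, and by Jing--Liu \cite{JL} for
modular Schur functions. For their theorem on $G(k,m)\cdot p_n$, we know of no
proof other than the original one.

\subsection{Main results}
We give short proofs of both main theorems of \cite{CCEFY} (Theorems 1.3 and
1.5 there). The first is the rim hook rule.

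\begin{thm}[Cheng--Chou--Eu--Fu--Yao]\label{thm:core}
Let $\lambda\vdash m$. If $\lambda_1\ge k$, or if $\core_k(\lambda)$ has at
least two parts, then $\pet_k(\lambda)=0$. In all other cases, for every chain
$\core_k(\lambda)=\lambda^0\subset\lambda^1\subset\cdots\subset\lambda^q=\lambda$
whose steps are rim hooks of size $k$, we have $q=\lfloor m/k\rfloor$ and
\[
\pet_k(\lambda)=\prod_{j=1}^q(-1)^{\height(\lambda^j/\lambda^{j-1})+1}.
\]
\end{thm}

The second is our main concern. Its case $n=2$ is Alexandersson's conjecture.
Write
\[
G(k,m)\cdot p_n=\sum_{\lambda\,\vdash\,m+n}g_\lambda s_\lambda .
\]

\begin{thm}[Cheng--Chou--Eu--Fu--Yao]\label{thm:main}
Some coefficient $g_\lambda$ lies outside $\{-1,0,1\}$ if and only if $k\ge3$,
$k\mid n$ and $m\ge n$.
\end{thm}

Our proof gives the following sharper statement with no extra work.

\begin{thm}\label{thm:sharp}
Let $t\ge2$ be an integer. Some coefficient $g_\lambda$ has absolute value $t$
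if and only if $k\ge t+1$, $k\mid n$ and $m\ge(t-1)n$.
\end{thm}

The proof of Theorem \ref{thm:main} in \cite{CCEFY} starts from Grinberg's
explicit formula for $\pet_k(\lambda)$ and the Murnaghan--Nakayama rule. It
tracks a sequence of residues as rim hooks are added and removed, compares
signs in three cases, and treats $\lambda_1\ge k$ and $m<n$ by separate
arguments. Large coefficients are then exhibited by six families of partitions.
The proof below uses no rim hooks and no earlier result on $G(k,m)$. It
consists of one determinant evaluation (Lemma \ref{lem:sign}) and one
observation on words (Proposition \ref{pro:dichotomy}), from which both
directions are read off.

Several ingredients are not new. Formulas for $\pet_k(\lambda)$ as the sign of
a permutation of $k-1$ residues are due to Grinberg
\cite[Theorem~2.15]{Grinberg} and Fu--Mei \cite[Proposition~2.9]{FM}. Lemma
\ref{lem:sign} is a variant of these, and like Grinberg we reach it through a
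determinant indexed by the conjugate partition. Identity
\eqref{eqn:reciprocal} is equivalent to \cite[Theorem~3.1]{FM}, and
\eqref{eqn:shift} is the opening step of the usual proof of the
Murnaghan--Nakayama rule \cite[Section~7.17]{EC2}. That two contributions to
$g_\lambda$ agree when $k\mid n$ and cancel otherwise was discovered in
\cite[Proposition~3.4]{CCEFY}. The simplification comes from a form of the sign
formula that holds for arbitrary integer sequences, so that nothing has to be
sorted and no shape is exceptional.

\section{Proof of Theorem \ref{thm:core}}

This section establishes the sign formula on which the paper rests, and deduces
Theorem \ref{thm:core} from it.

\smallskip
Fix an integer $N\ge\max\{k,m\}$, and let $d\in\{0,\dots,k-1\}$ be the residue
of $m$ modulo $k$. Encode a partition $\lambda$ with $\lambda_1\le N$ by
\[
a(\lambda):=(a_1,\dots,a_N),\qquad a_i=i-\lambda^{\trans}_i .
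\]
Every integer sequence $a_1<\cdots<a_N\le N$ arises from exactly one such
$\lambda$, and
\begin{equation}\label{eqn:size}
|\lambda|=\sum_{i=1}^N(i-a_i).
\end{equation}

For $b\in\ZZ$, let $\hat b$ be the first nonnegative term of the progression
$b,b+k,b+2k,\dots$. Thus $\hat b=b$ if $b\ge0$, while $\hat b$ is the residue
of $b$ modulo $k$ if $b<k$. To any $a\in\ZZ^N$, increasing or not, attach the
word
\[
w(a):=(d,\hat a_1,\dots,\hat a_N),
\]
with positions numbered $0,\dots,N$. By a \emph{permutation} we mean a
rearrangement of $(0,1,\dots,N)$. Let $\sgn w$ be the sign of $w$ if $w$ is a
permutation, and $0$ otherwise.

We use two textbook facts \cite[Sections I.2 and I.3]{Mac}. Put
$\Delta:=\det[x_i^{N-j}]_{i,j=1}^N$. First, by the bialternant formula, if
$\ell(\mu)\le N$ then the coefficient of $s_\mu$ in a symmetric function $F$
equals that of $\prod_i x_i^{\mu_i+N-i}$ in $\Delta\cdot F(x_1,\dots,x_N)$.
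Second, the ring automorphism $\theta$ defined by $\theta(p_r)=-p_r$ for all
$r\ge1$ satisfies $\theta(s_\lambda)=(-1)^{|\lambda|}s_{\lambda^{\trans}}$. For
$a\in\ZZ^N$, define
\[
\langle F\rangle_a:=\text{the coefficient of }\prod_{i=1}^N x_i^{N-a_i}
\text{ in }\Delta\cdot(\theta F)(x_1,\dots,x_N).
\]
Together, the two facts say that
\begin{equation}\label{eqn:extract}
\text{the coefficient of $s_\lambda$ in $F$ is }
(-1)^{|\lambda|}\langle F\rangle_{a(\lambda)}.
\end{equation}

\begin{lem}\label{lem:sign}
If $a\in\ZZ^N$ and $\sum_i(i-a_i)=m$, then $\langle G(k,m)\rangle_a=\sgn w(a)$.
\end{lem}

\begin{proof}
Since $\theta$ negates $\log G(k)=\sum_{r\ge1}(p_r-p_{kr})/r$, we have
\begin{equation}\label{eqn:reciprocal}
\theta G(k)=\prod_{i\ge1}C(x_i),\qquad\text{where}\quad
C(x)=\frac{1-x}{1-x^k}=\sum_{j}c_jx^j
\end{equation}
and $c_j=0$ for $j<0$. In $N$ variables, therefore,
$\Delta\cdot\theta G(k)=\det[x_i^{N-j}C(x_i)]$. The monomial
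$\prod_i x_i^{N-a_i}$ has degree $\deg\Delta+m$, and row $i$ of the determinant
involves only $x_i$. Extracting coefficients row by row gives
\begin{equation}\label{eqn:det}
\langle G(k,m)\rangle_a=\det[c_{j-a_i}]_{i,j=1}^N .
\end{equation}

For $b\in\ZZ$, let $U_b$ be the row vector with entries
$U_b(j)=\chi(j\in\{b,b+k,b+2k,\dots\})$ for $0\le j\le N$. Then
\[
U_b=U_{\hat b},\qquad U_0+\cdots+U_{k-1}=(1,\dots,1),\qquad
U_b(j)-U_b(j-1)=c_{j-b}.
\]
The rows $U_0,\dots,U_N$ form a unitriangular matrix, and $U_b=0$ for $b>N$.
Hence $\det(U_{w_0},\dots,U_{w_N})=\sgn w$ for every word $w$ in nonnegative
integers.

Take the matrix with rows $(1,\dots,1),U_{a_1},\dots,U_{a_N}$, and subtract
column $j-1$ from column $j$ for $j=N,\dots,1$. The top row becomes
$(1,0,\dots,0)$, which shows that the determinant equals \eqref{eqn:det}. Using
instead linearity in the top row, we obtain
\[
\langle G(k,m)\rangle_a=\sum_{r=0}^{k-1}\det(U_r,U_{a_1},\dots,U_{a_N})
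=\sum_{r=0}^{k-1}\sgn(r,\hat a_1,\dots,\hat a_N).
\]
The letters of a permutation add up to $1+\cdots+N$. So a nonzero term has
$r=\sum_i(i-\hat a_i)\equiv m\pmod k$, that is, $r=d$.
\end{proof}

The row by row extraction, applied to $G(k)$ instead of $\theta G(k)$ and to
the monomial $\prod_i x_i^{\lambda_i+N-i}$, also proves Theorem
\ref{thm:expansion}. Combining that theorem with \eqref{eqn:extract} and Lemma
\ref{lem:sign}, we get
\begin{equation}\label{eqn:pet-sign}
\pet_k(\lambda)=(-1)^{|\lambda|}\sgn w(a(\lambda))
\end{equation}
whenever $|\lambda|\le N$ and $|\lambda|\equiv d\pmod k$.

\begin{exa}
Take $k=4$ and $\lambda=(3,2,2,1)$, so that $m=8$, $d=0$ and
$\lambda^{\trans}=(4,3,1)$. Then $a(\lambda)=(-3,-1,2,4,5,\dots)$ has the word
$(0,1,3,2,4,5,\dots)$. This is a transposition, so $\pet_4(\lambda)=-1$.
\end{exa}

The next proof, and only that one, needs the standard description of rim hooks
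by $\beta$-numbers; see \cite[Lemma~2.7.13]{JK} and
\cite[I.1, Example~8]{Mac}. The $\beta$-numbers of $\lambda^{\trans}$ are the
$N-a_i$, so it reads as follows. The rim hooks $\lambda/\mu$ of size $k$
correspond to the entries $a_i$ of $a(\lambda)$ such that $a_i+k$ is at most
$N$ and is not an entry of $a(\lambda)$. One obtains $a(\mu)$ by changing $a_i$
to $a_i+k$ and moving it past $c-1$ other entries, where
$c=k-\height(\lambda/\mu)$ is the number of columns of $\lambda/\mu$.

\begin{proof}[Proof of Theorem \ref{thm:core}]
If $\lambda_1\ge k$, the first row in \eqref{eqn:pet} is zero. Assume
$\lambda_1<k$. Then $k,\dots,N$ are entries of $a(\lambda)$, so the entry $a_i$
corresponding to a rim hook $\lambda/\mu$ of size $k$ is negative, and
$\widehat{a_i+k}=\hat a_i$. Removing the rim hook thus permutes the letters of
the word by a cycle of length $c$, and \eqref{eqn:pet-sign} gives
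\[
\pet_k(\lambda)=(-1)^{k+c-1}\pet_k(\mu)
=(-1)^{\height(\lambda/\mu)+1}\pet_k(\mu).
\]
Repeating this along a chain, we are left to evaluate $\pet_k(\kappa)$ for
$\kappa=\core_k(\lambda)$.

If $\ell(\kappa)\ge2$, the first entry $b=1-\ell(\kappa)$ of $a(\kappa)$ is
negative. As $\kappa$ is a $k$-core, $b+k$ is an entry too. The word then
contains $\hat b$ twice, and $\pet_k(\kappa)=0$. If $\ell(\kappa)\le1$, then
$|\kappa|=\kappa_1<k$. Hence $q=\lfloor m/k\rfloor$, and $\pet_k(\kappa)=1$ by
\eqref{eqn:pet}.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:sharp}}

We now apply Lemma \ref{lem:sign} to $G(k,m)\cdot p_n$. Take
$N\ge\max\{k,m+n\}$, and keep $d$ equal to the residue of $m$.

\smallskip
Let $\varepsilon_1,\dots,\varepsilon_N$ be the unit vectors of $\ZZ^N$. Since
$\theta(p_n)=-\sum_i x_i^n$, every symmetric function $F$ satisfies
\begin{equation}\label{eqn:shift}
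\langle F\cdot p_n\rangle_a=-\sum_{i=1}^N\langle F\rangle_{a+n\varepsilon_i}.
\end{equation}
Given $\lambda\vdash m+n$, put $a=a(\lambda)$, $w=w(a)$ and
$w^{(i)}=w(a+n\varepsilon_i)$. By \eqref{eqn:extract}, \eqref{eqn:shift} and
Lemma \ref{lem:sign},
\begin{equation}\label{eqn:g}
g_\lambda=(-1)^{m+n-1}\sum_{i=1}^N\sgn w^{(i)}.
\end{equation}
Here $w^{(i)}$ is just $w$ with the letter $\hat a_i$ in position $i$ replaced
by $\widehat{a_i+n}$.

\begin{pro}\label{pro:dichotomy}
Let $\lambda\vdash m+n$, with $a$ and $w$ as above.
\begin{enumerate}
\item If $w$ is not a permutation, then $|g_\lambda|\le1$.
\item If $w$ is a permutation, then $k\mid n$,
\begin{equation}\label{eqn:count}
\sum_{i=1}^N(\hat a_i-a_i)=m+n-d
\qquad\text{and}\qquad
|g_\lambda|=\#\{i:\hat a_i-a_i\ge n\}.
\end{equation}
\end{enumerate}
\end{pro}

\begin{proof}
(i) The letters of $w$ lie in $\{0,\dots,N\}$, so some letter occurs in two
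positions $i<j$. A replacement in any other position keeps the repetition.
Hence only the terms $i$ and $j$ of \eqref{eqn:g} can be nonzero (only the term
$j$, if $i=0$). Suppose that both are. Then the permutations $w^{(i)}$ and
$w^{(j)}$ agree outside $\{i,j\}$, and they have the repeated letter of $w$ in
positions $j$ and $i$, respectively. They therefore differ by a transposition,
and the two terms cancel.

(ii) We have $d+\sum_i\hat a_i=1+\cdots+N$, so \eqref{eqn:size} gives the first
identity. Its left side and $m-d$ are multiples of $k$, whence $k\mid n$. Two
permutations cannot differ in exactly one position. Thus $\sgn w^{(i)}$ equals
$\sgn w$ if $\widehat{a_i+n}=\hat a_i$, and is zero otherwise. As $k\mid n$,
the progression starting at $a_i+n$ is a tail of the one starting at $a_i$. So
$\widehat{a_i+n}=\hat a_i$ if and only if $a_i+n\le\hat a_i$, and the second
identity follows.
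\end{proof}

\begin{exa}
(i) Let $(k,m,n)=(5,8,3)$ and $\lambda=(4,4,1,1,1)$, as in
\cite[Example~3.5]{CCEFY}. Here $a=(-4,0,1,2,5,\dots)$ and
$w=(3,1,0,1,2,5,\dots)$, which repeats the letter $1$. The words
$w^{(1)}=(3,4,0,1,2,5,\dots)$ and $w^{(3)}=(3,1,0,4,2,5,\dots)$ differ by a
transposition, so $g_\lambda=0$.

(ii) Let $(k,m,n)=(4,8,4)$ and $\lambda=(3,3,3,3)$. Here
$a=(-3,-2,-1,4,\dots)$ and $w$ is the identity. We have $w^{(i)}=w$ exactly for
$i=1,2,3$, so $g_\lambda=-3$.
\end{exa}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:sharp}]
Suppose $|g_\lambda|=t\ge2$. By Proposition \ref{pro:dichotomy}, $w$ is a
permutation, $k\mid n$, and $t$ of the nonnegative numbers $\hat a_i-a_i$ are
at least $n$. The sum in \eqref{eqn:count} gives $tn\le m+n$. For these $t$
indices $a_i$ is negative, so $\hat a_i<k$. Together with $d$, this yields
$t+1$ distinct letters in $\{0,\dots,k-1\}$, and hence $k\ge t+1$.

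Conversely, let $k\ge t+1$, $k\mid n$ and $tn\le m+n$. The largest multiple of
$k$ not exceeding $m+n$ is $m+n-d$, so $tn\le m+n-d$. In the set
$\{0,\dots,N\}\setminus\{d\}$, choose $t$ of the $k-1$ elements less than $k$.
Decrease them by multiples of $k$, each at least $n$, with total $m+n-d$. The
map $b\mapsto\hat b$ undoes these decreases and fixes the other elements, so we
still have $N$ distinct integers. In increasing order they form $a(\lambda)$
for a partition $\lambda$, whose size is $d+(m+n-d)=m+n$ by \eqref{eqn:size}.
Its word is a permutation, and $|g_\lambda|=t$ by \eqref{eqn:count}.

This proves Theorem \ref{thm:sharp}. Its three conditions hold for some $t\ge2$
if and only if they hold for $t=2$, which is Theorem \ref{thm:main}.
\end{proof}

\section{Concluding remarks}

The proof identifies every coefficient outside $\{-1,0,1\}$. Suppose $n=ks$ and
$\lambda\vdash m+n$. The word of $\lambda$ is a permutation exactly when
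$a(\lambda)$ consists of $k,\dots,N$ and one number $r-kq_r$ for each
$r\in\{0,\dots,k-1\}\setminus\{d\}$. The $q_r$ may be any nonnegative integers
with sum $\lfloor(m+n)/k\rfloor$; in abacus language, they record the
$k$-quotient of $\lambda$. For such $\lambda$, formulas \eqref{eqn:pet-sign}
and \eqref{eqn:g} give
\[
g_\lambda=-\pet_k(\lambda)\cdot\#\{r:q_r\ge s\}.
\]
Consequently, for $2\le t\le k-1$, the number of partitions $\lambda$ with
$|g_\lambda|=t$ is the coefficient of $z^{\lfloor(m+n)/k\rfloor}$ in
\[
\binom{k-1}{t}\frac{z^{st}(1-z^s)^{k-1-t}}{(1-z)^{k-1}}.
\]

Iterating \eqref{eqn:shift} expresses the Schur coefficients of
$G(k,m)\cdot p_{n_1}\cdots p_{n_r}$ as sums of signs of words in which up to
$r$ letters have been replaced. It would be interesting to know which of these
products are signed multiplicity free.

\begin{thebibliography}{99}

\bibitem{CCEFY} Y.-J. Cheng, M.-C. Chou, S.-P. Eu, T.-S. Fu, J.-C. Yao, On
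signed multiplicities of Schur expansions surrounding Petrie symmetric
functions, Proc. Amer. Math. Soc. 151 (2023), 1839--1854. Numbering as in
{\tt arXiv:2206.14023}.

\bibitem{DW} S. Doty, G. Walker, Modular symmetric functions and irreducible
modular representations of general linear groups, J. Pure Appl. Algebra 82
(1992), 1--26.

\bibitem{FM} H. Fu, Z. Mei, Truncated homogeneous symmetric functions, Linear
Multilinear Algebra 70 (2022), 438--448. Numbering as in
{\tt arXiv:2002.02784}.

\bibitem{GW} M. Gordon, E.M. Wilkinson, Determinants of Petrie matrices,
Pacific J. Math. 51 (1974), 451--453.

\bibitem{Grinberg} D. Grinberg, Petrie symmetric functions, Algebr. Comb. 5
(2022), 947--1013. Numbering as in {\tt arXiv:2004.11194v3}.

\bibitem{JK} G. James, A. Kerber, The Representation Theory of the Symmetric
Group, Addison-Wesley, Reading, MA, 1981.

\bibitem{JJL} E.Y. Jin, N. Jing, N. Liu, On a Pieri-like rule for the Petrie
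symmetric functions, {\tt arXiv:2406.00581}, 2024.

\bibitem{JL} N. Jing, N. Liu, A skew Murnaghan--Nakayama rule for Hopf dual
pairs, {\tt arXiv:2606.15138}, 2026.

\bibitem{Mac} I.G. Macdonald, Symmetric Functions and Hall Polynomials, second
ed., Clarendon Press, Oxford, 1995.

\bibitem{EC2} R.P. Stanley, Enumerative Combinatorics, vol. 2, Cambridge
University Press, Cambridge, 1999.

\bibitem{WEKS} S. Wu, S.-P. Eu, K.-H. Ku, Y.-S. Shih, Combinatorial proofs of
Petrie Pieri rule and plethystic Pieri rule, {\tt arXiv:2509.16872}, 2025.

\end{thebibliography}
\end{document}
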